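\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,bm,geometry}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bb}{\bm{\beta}}
\newcommand{\bo}{\bm{\omega}}
\newcommand{\bt}{\bm{\theta}}
\newcommand{\bO}{\bm{\Omega}}
\newcommand{\bX}{\bm{X}}
\newcommand{\bZ}{\bm{Z}}
\newcommand{\bz}{\bm{z}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Gap}{\operatorname{Gap}}
\newcommand{\PG}{\operatorname{PG}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}

\title{Sharp convergence rates of P\'olya-Gamma Gibbs sampler for Bayesian logistic regression with a flat prior}
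\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The P\'olya-Gamma Gibbs sampler is a standard tool for Bayesian logistic regression. Under a flat prior, \citet{WR} showed that it is geometrically ergodic whenever the posterior is proper, but gave no rate. Under the same hypothesis, we prove that each iteration multiplies the relative entropy to the posterior by at most $1-c/(\mu n)$. Here $n$ is the sample size, $\mu$ is a computable measure of how nearly the data are separated, and $c>0$ is universal. The order $\mu n$ cannot be improved, even for the spectral gap. A second bound, also sharp, has no explicit dependence on the sample size or the dimension. For Gaussian covariates it gives a mixing time of order at most $\log n$ everywhere below the phase transition for posterior propriety. We also show that the Markov operator is trace-class for every proper posterior.
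\end{abstract}

\section{Introduction}
\label{sec:intro}

Consider binary responses $y_1,\dots,y_n$ with covariate vectors $\bm{x}_1,\dots,\bm{x}_n\in\R^p$, the rows of a design matrix $\bX$. In the logistic regression model the responses are independent and $P(Y_i=1)=F(\bm{x}_i^T\bb)$, where $F(t)=e^t/(1+e^t)$. Let $\bZ$ be the matrix with rows $\bz_i^T=(1-2y_i)\bm{x}_i^T$, and write $\bt=\bZ\bb$ throughout. A flat prior on $\bb$ gives the posterior density
\begin{equation}
\label{eq:post}
\pi(\bb)\propto e^{-U(\bb)},\qquad U(\bb)=\sum_{i=1}^n\log\left(1+e^{\theta_i}\right).
\end{equation}
The conditions of \citet{CS} for \eqref{eq:post} to be proper are recalled in \ref{app:prop}.

\citet{PSW} (PS\&W below) sample from \eqref{eq:post} by a data augmentation (DA) algorithm with P\'olya-Gamma latent variables. With $\bO=\operatorname{diag}(\omega_1,\dots,\omega_n)$ and $\kappa_i=y_i-1/2$, it moves from $\bb$ to $\bb'$ as follows.

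\begin{center}
\fbox{\parbox{0.9\textwidth}{
\textbf{PS\&W's algorithm:}
\begin{enumerate}
\item Generate independent variables $\omega_i\sim\PG(1,|\bm{x}_i^T\bb|)$, $i=1,\dots,n$.
\item Generate $\bb'\sim N\left((\bX^T\bO\bX)^{-1}\bX^T\bm{\kappa},\,(\bX^T\bO\bX)^{-1}\right)$.
\end{enumerate}}}
\end{center}

Much is known about this algorithm under a normal prior $N(\bm{b},\bm{B})$. \citet{CH} proved uniform ergodicity, which \citet{BK} recently strengthened, and the Markov operator is trace-class \citep{CK,DH}. \citet{LZ} bounded the mixing time by $\|\bX\|_{\rm op}^2\lambda_{\max}(\bm{B})$ up to logarithmic factors, and \citet{AZ} obtained entropy contraction at a similar rate for the probit sampler. \citet{JSPD} showed that imbalanced responses cause slow mixing.

These mixing time bounds become vacuous as the prior flattens. For the flat prior, \citet{CR} proved the trace-class property in the one-way ANOVA model. The closest work to ours is \citet{WR}, who used a drift condition to prove geometric ergodicity for every proper posterior. That result gives central limit theorems, but does not say how long the chain must be run. We know of no earlier explicit rate under a flat prior.

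In this paper we find the worst-case rate in terms of each of the two condition numbers
\begin{equation}
\label{eq:cond}
\mu=\max_{\bb\ne\bm{0}}\frac{\|\bt_-\|_1}{\|\bt_+\|_1},\qquad
\chi=\max_{\bb\ne\bm{0}}\frac{\sqrt n\,\|\bt\|_2}{\|\bt_+\|_1},
\end{equation}
where $\bt_+$ and $\bt_-$ are the positive and negative parts of $\bt$. Both are finite when \eqref{eq:post} is proper, and $2\le 1+\mu\le\chi\le(1+\mu)\sqrt n$. The number $\mu$ was introduced by \citet{MSSW} in work on data compression, and it can be computed by a linear program \citep{DDK}.

We show that the time scale on which the chain contracts relative entropy lies between $(1+\mu)/2$ and $\min\{C\mu n,\,e^{C\chi^2}\}$ for every proper posterior. Each upper bound is attained, apart from the value of the universal constant $C$. For Gaussian covariates, $\chi$ stays bounded whenever the limit of $p/n$ is below the threshold of \citet{CaS}. We also extend the trace-class property to all designs. In place of a drift condition we use optimal transport and an isoperimetric inequality adapted to the step size of the sampler, which varies with $\bb$.

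Section~\ref{sec:gibbs} sets up the Gibbs sampler. Section~\ref{sec:rate} states and proves the main theorem. Section~\ref{sec:sharp} treats sharpness, Gaussian covariates and the trace-class property, and Section~\ref{sec:summary} is a summary. The lemmas are proved in the appendix. The letters $c$ and $C$ denote positive universal constants whose values may change from line to line.

\section{PS\&W's Gibbs sampler}
\label{sec:gibbs}

Let $\psi(s)=\log\cosh(s/2)$, so that $U(\bb)-\sum_i\psi(\theta_i)$ is affine in $\bb$. If $p_0$ is the density of $\PG(1,0)$, then $\PG(1,|s|)$ has density
\begin{equation}
\label{eq:pg}
\exp\{\psi(s)-s^2\omega/2\}\,p_0(\omega),\qquad\omega>0,
\end{equation}
and mean $w(s)=\psi'(s)/s=\tanh(s/2)/(2s)$, with $w(0)=1/4$.

Let $P_{\bb}$ be the product of the laws $\PG(1,|\theta_i|)$. The complete posterior is the law of $(\bb,\bo)$ when $\bb\sim\pi$ and $\bo\mid\bb\sim P_{\bb}$. Unless stated otherwise, $E$ and $\Var$ refer to this law. Since $\bX^T\bm{\kappa}=-\bZ^T\bm{1}/2$, its other conditional is
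\begin{equation}
\label{eq:normal}
\bb\mid\bo\sim N\left(-\tfrac12(\bZ^T\bO\bZ)^{-1}\bZ^T\bm{1},\,(\bZ^T\bO\bZ)^{-1}\right).
\end{equation}
The algorithm alternates between the two conditionals.

For a bounded function $g(\bo)$, differentiating \eqref{eq:pg} shows that $f(\bb)=E[g\mid\bb]$ is continuously differentiable, with
\begin{equation}
\label{eq:score}
\bu^T\nabla f(\bb)=E\Big[g\sum_{i=1}^n\xi_i\,\bz_i^T\bu\Bigm|\bb\Big],\qquad \xi_i=-\theta_i\{\omega_i-w(\theta_i)\}.
\end{equation}

For $f\ge0$ put $\Ent f=E[f\log f]-Ef\log Ef$. If $f$ is the density of $\nu$ relative to $\pi$, this is the relative entropy $\KL(\nu\|\pi)$. We will use the entropy inequality
\begin{equation}
\label{eq:DV}
\int\phi\,d\nu\le\KL(\nu\|\nu')+\log\int e^{\phi}\,d\nu'.
\end{equation}
With $\Phi(s)=s\log s-s+1$, we have $\Ent f=\min_{M>0}E[M\Phi(f/M)]$, and calculus gives
\begin{equation}
\label{eq:Phi}
(\sqrt s-1)^2\le\Phi(s)\le C(\sqrt s-1)^2(1+\log_+s),\qquad s\log s\le3\Phi(s)\ \text{ for }s\ge e.
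\end{equation}

\section{Rate of convergence of P\'olya-Gamma Gibbs sampler}
\label{sec:rate}

Let $K$ be the Markov transition function of the $\bb$-chain. Define the \emph{entropy contraction time} $\tau$ as the smallest number in $[1,\infty]$ such that
\begin{equation}
\label{eq:tau}
\KL(\nu K\|\pi)\le\left(1-\frac1\tau\right)\KL(\nu\|\pi)\quad\text{whenever }\KL(\nu\|\pi)<\infty.
\end{equation}
As an operator on $L^2(\pi)$, $K=T^*T$, where $Tf=E[f\mid\bo]$ and $T^*g=E[g\mid\bb]$. Its spectral gap is therefore \citep{LWK}
\begin{equation}
\label{eq:gap}
\Gap=\inf_{f(\bb)}\frac{E\Var(f\mid\bo)}{\Var f}=\inf_{g(\bo)}\frac{E\Var(g\mid\bb)}{\Var g}.
\end{equation}
Take $d\nu=(1+\epsilon\phi)\,d\pi$ in \eqref{eq:tau}, with $\phi$ bounded and centered, and let $\epsilon\to0$. This gives $(1-\Gap)^2\le1-1/\tau$, so
\begin{equation}
\label{eq:gaptau}
\Gap\ge\frac1{2\tau}.
\end{equation}

\begin{theorem}
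\label{thm:main}
If the posterior density \eqref{eq:post} is proper, then
\begin{equation}
\label{eq:main}
\frac{1+\mu}{2}\ \le\ \tau\ \le\ \min\left\{C\mu n,\ e^{C\chi^2}\right\}.
\end{equation}
Moreover, for every $\bb_0\in\R^p$ and $m\ge0$,
\begin{equation}
\label{eq:tv}
\|K^{m+1}(\bb_0,\cdot)-\pi\|_{\rm TV}\le C\left(\mu n+\|\bX\bb_0\|_2\right)e^{-m/(2\tau)}.
\end{equation}
\end{theorem}

\begin{remark}
Averaging \eqref{eq:tv} over $\bb_0$ drawn from \eqref{eq:normal} gives the same rate for the $\bo$-chain. So Theorem~\ref{thm:main} contains the theorem of \citet{WR}, under the same hypothesis.
\end{remark}

\begin{remark}
The proof gives $\tau\le C(1+E\|\bX\bb\|_1)$. By Lemma~\ref{lem:mom}, the factor $n$ in \eqref{eq:main} may therefore be replaced by $p+\min U$. In the other direction, if the model has an intercept and the rarer response occurs $n_0$ times, then $1+\mu\ge n/n_0$, so $\tau\ge n/(2n_0)$.
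\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If the current state has density $f$ relative to $\pi$, then $\bo$ has density $Tf$ relative to its posterior law, and the next state has density $T^*Tf$. Neither $T$ nor $T^*$ increases $\Ent$. For an upper bound on $\tau$ it is thus enough that one of them contracts $\Ent$. This need only be checked on functions bounded above and away from zero. Indeed, a general $f$ can be replaced by $\min\{\max(f,1/k),k\}$, and dominated convergence and Fatou's lemma apply as $k\to\infty$.

\medskip
\noindent\textbf{Step 1: $\tau\le C\mu n$.}
We show that $T^*$ contracts. Put
\[
D=1+E\|\bt\|_1,\qquad Q_{\bb}(\bv)=\sum_{i=1}^n\frac{(\bz_i^T\bv)^2}{1+|\theta_i|}.
\]
For $L\ge1$ and a differentiable function $h$, define
\begin{equation}
\label{eq:V}
\begin{split}
\mathcal V_L(\bb)&=\left\{\bv:\ Q_{\bb}(\bv)\le LD,\ \ |\bz_i^T\bv|\le D(1+|\theta_i|)\text{ for all }i\right\},\\
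|\nabla h|_L(\bb)&=\max\left\{\bv^T\nabla h(\bb):\ \bv\in\mathcal V_L(\bb)\right\}.
\end{split}
\end{equation}

Let $g(\bo)$ be bounded above and away from zero. Let $f=T^*g$ and $\cE(\bb)=E[g\log(g/f)\mid\bb]$, so that $E\cE=\Ent g-\Ent f$. Apply \eqref{eq:DV} to the measures $(g/f)P_{\bb}$ and $P_{\bb}$, with $\phi=\sum_i\xi_i\bz_i^T\bu$. By \eqref{eq:score} and Lemma~\ref{lem:pg}(c),
\begin{equation}
\label{eq:local}
\cE(\bb)\ge\bu^T\nabla f(\bb)-2f(\bb)Q_{\bb}(\bu)\qquad\text{if }|\bz_i^T\bu|\le\tfrac18(1+|\theta_i|)\text{ for all }i.
\end{equation}

We combine this with the isoperimetric inequality of Lemma~\ref{lem:iso}, by dyadic slicing as in \citet{BCLS}. Scale $g$ so that $1$ is a median of $f$. We treat two cases together:
\[
h=\sqrt f-1\ \text{ with }k\in\mathbb Z,\qquad\text{and}\qquad h=1-\sqrt f\ \text{ with integers }k\le-2.
\]
Define
\[
S_k=\{2^k<h<2^{k+1}\},\quad a_k=\pi(h>2^{k+1}),\quad L_k=\log(e/a_k),\quad q_k=4^ka_kL_k,
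\]
with $q_k=0$ if $a_k=0$. In both cases $2^k\le\sqrt f$ on $S_k$, and $\pi(h<2^k)\ge1/2$.

Suppose $a_k>0$. On $S_k$ we may use $\bu=\pm\epsilon2^k\bv/(D\sqrt f)$ in \eqref{eq:local}, for any $\bv\in\mathcal V_{L_k}(\bb)$ and $0<\epsilon\le1/8$. Hence $D\cE\ge2\epsilon2^k|\nabla h|_{L_k}-2\epsilon^24^kL_k$ on $S_k$. Since $\pi(S_k)\le a_{k-1}$, Lemma~\ref{lem:iso} with its constant $c_0$ gives
\[
D\int_{S_k}\cE\,d\pi\ge2\epsilon\,4^kL_k\,(c_0a_k-\epsilon a_{k-1}).
\]
Take $\epsilon=c_0/100$. If $a_k>a_{k-1}/50$, the right side is at least $\epsilon c_0q_k$. For every other $k$, monotonicity of $a\log(e/a)$ on $[0,1]$ gives
\[
q_k\le\tfrac4{50}(1+\log50)\,q_{k-1}\le q_{k-1}/2.
\]
These other indices carry at most half of $\sum_kq_k$, which is finite because $h$ is bounded. Therefore
\begin{equation}
\label{eq:sumq}
\sum_kq_k\le CD\,E\cE.
\end{equation}

The set $\{2^{k+1}<h\le2^{k+2}\}$ has mass at most $a_k$. In the first case put $\sigma^2=Eh_+^2$. By Chebyshev's inequality, $h^2/\sigma^2\le4/a_k$ on this set. In the second case $h\le1$, so these sets cover $\{h>0\}$. The two cases of \eqref{eq:sumq} thus yield
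\begin{equation}
\label{eq:twoparts}
E\left[(\sqrt f-1)_+^2\left(1+\log_+\frac{(\sqrt f-1)_+^2}{\sigma^2}\right)\right]+E(1-\sqrt f)_+^2\le CD\,E\cE,
\end{equation}
where the first term is zero if $\sigma=0$.

Let $M=(1+\sigma)^2$. Where $f>M$, we have $0<\sqrt f-\sqrt M\le\sqrt f-1$ and $f/M\le(\sqrt f-1)^2/\sigma^2$. Elsewhere, $0\le\sqrt M-\sqrt f\le\sigma+(1-\sqrt f)_+$. So \eqref{eq:Phi} and \eqref{eq:twoparts} give
\[
\Ent f\le E[M\Phi(f/M)]\le CD\,(\Ent g-\Ent f).
\]
Hence $\tau\le1+CD$, and $D\le7\mu n$ by Lemma~\ref{lem:mom}.

\medskip
\noindent\textbf{Step 2: $\tau\le e^{C\chi^2}$.}
Here we work with $T$. Write $\cD(f)=\Ent f-\Ent Tf$. Let $\mathcal C$ be the convex set $\{U\le10n\}$, and let $\bar U$ equal $U$ outside $\mathcal C$ and zero on $\mathcal C$.

On $\mathcal C$ we have $\|\bt\|_2\le10\chi\sqrt n$ by Lemma~\ref{lem:mom}(a), so at most $n/(4\chi^2)$ indices satisfy $|\theta_i|>20\chi^2$. Any vector $\bm{b}=\bZ\bv$ has $\|\bm{b}\|_1\ge\sqrt n\|\bm{b}\|_2/\chi$. By the Cauchy-Schwarz inequality, the exceptional indices contribute at most $\sqrt n\|\bm{b}\|_2/(2\chi)$ to $\|\bm{b}\|_1$. The remaining indices then contribute at least $\|\bm{b}\|_2^2/(4\chi^2)$ to $\|\bm{b}\|_2^2$. As $\psi''(s)\ge e^{-|s|}/4$,
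\begin{equation}
\label{eq:hess}
\nabla^2U\succeq\varrho\,\bZ^T\bZ\ \text{ on }\mathcal C,\qquad\text{where }\varrho=\frac{e^{-20\chi^2}}{16\chi^2}.
\end{equation}

We first prove contraction up to a small additive error. The idea of moving part of the way along a transport map comes from the study of log-concave Gibbs samplers by \citet{ALZ}; here only the $\bb$-marginal is known to be log-concave.

Let $\nu$ have a bounded density $f$ relative to $\pi$, and put $H=\Ent f$. Both measures have finite second moments. By displacement convexity \citep{McCann}, they have a coupling $\bb\sim\nu$, $\bb'\sim\pi$ for which the Lebesgue density $\nu_t$ of $\bb_t=(1-t)\bb+t\bb'$ satisfies
\[
\int\nu_t\log\nu_t\le(1-t)\int\nu_0\log\nu_0+t\int\nu_1\log\nu_1,\qquad0\le t\le1.
\]
Write $\mathbb E$ for expectation under this coupling, and put
\[
R(\bb',\bb)=U(\bb')-U(\bb)-\nabla U(\bb)^T(\bb'-\bb)\ge0,\qquad W=\sum_iw(\theta_i)(\theta_i'-\theta_i)^2.
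\]
Since $U(\bb_t)-(1-t)U(\bb)-tU(\bb')=R(\bb_t,\bb)-tR(\bb',\bb)$, we get
\[
\KL(\nu_t\|\pi)\le(1-t)H+\mathbb E\left[R(\bb_t,\bb)-tR(\bb',\bb)\right].
\]
Draw $\bo$ from $P_{\bb}$ and compare the law of $(\bb_t,\bo)$ with the complete posterior. Monotonicity under marginalization, the chain rule and convexity of relative entropy give
\[
\Ent Tf\le\KL(\nu_t\|\pi)+\mathbb E\KL(P_{\bb}\|P_{\bb_t}).
\]
By Lemma~\ref{lem:pg}(d), $\KL(P_{\bb}\|P_{\bb_t})=t^2W/2-R(\bb_t,\bb)$. The terms $R(\bb_t,\bb)$ cancel, leaving
\begin{equation}
\label{eq:transport}
\cD(f)\ge tH-\mathbb E\left[\tfrac12t^2W-tR(\bb',\bb)\right].
\end{equation}

Take $t=\varrho$. If $\bb,\bb'\in\mathcal C$, then $W\le\|\bt'-\bt\|_2^2/4$ and $R(\bb',\bb)\ge\varrho\|\bt'-\bt\|_2^2/2$ by \eqref{eq:hess}, so the bracket is nonpositive. If either point is outside $\mathcal C$, Lemmas~\ref{lem:pg}(b) and~\ref{lem:mom}(a) give
\[
W\le\|\bt\|_1+\tfrac12\|\bt'\|_2^2\le\chi U(\bb)+\frac{\chi^2U(\bb')^2}{2n}\le6\chi^2\bar U(\bb)+\chi^2\bar U(\bb')^2.
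\]
By \eqref{eq:DV} and Lemma~\ref{lem:mom}(b), $\mathbb E\bar U(\bb)\le4(H+e^{-n})$. Since $x^2\le32e^{x/4}$ for $x\ge0$, also $\mathbb E\bar U(\bb')^2\le32e^{-n}$. Thus \eqref{eq:transport} gives
\[
\cD(f)\ge\varrho H-\varrho^2\chi^2(12H+28e^{-n})\ge\tfrac12\varrho\,(H-e^{-n}).
\]
By homogeneity, for every bounded $f\ge0$,
\begin{equation}
\label{eq:defect}
\Ent f\le(2/\varrho)\,\cD(f)+e^{-n}Ef.
\end{equation}

Next we bound the spectral gap. Give $\R^p$ the Euclidean norm $\|\bZ\bv\|_2$, and let $C_P$ be the Poincar\'e constant of $\pi$ in this norm. That is, $C_P$ is the best constant in $\Var\phi\le C_PE[\nabla\phi^T(\bZ^T\bZ)^{-1}\nabla\phi]$. For bounded $g$ and $\phi=T^*g$, \eqref{eq:score} and Lemma~\ref{lem:pg}(c) give the Cram\'er-Rao bound $(\bv^T\nabla\phi)^2\le\frac12\|\bZ\bv\|_2^2\Var(g\mid\bb)$. Hence $\Var\phi\le\frac12C_PE\Var(g\mid\bb)$, and \eqref{eq:gap} gives
\begin{equation}
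\label{eq:CR}
1/\Gap\le1+C_P/2.
\end{equation}
(For related bounds see \citealp{LZ}, and, for Gaussian noise, \citealp{KO}.)

By \eqref{eq:hess} and the inequality of \citet{BL}, the law $\pi(\cdot\mid\mathcal C)$ has Poincar\'e constant at most $1/\varrho$. A point $\bb\notin\mathcal C$ is within distance $2\chi\bar U(\bb)$ of every point of $\mathcal C$. So each $1$-Lipschitz function $\phi$ satisfies
\[
E\bigl|\phi-E[\phi\mid\mathcal C]\bigr|\le\varrho^{-1/2}+2\chi E\bar U\le C\varrho^{-1/2}.
\]
For any log-concave law, $C_P\le C\sup(E|\phi-E\phi|)^2$, with the supremum over $1$-Lipschitz functions \citep{Milman}. Therefore $1/\Gap\le C/\varrho$.

It remains to remove the error term in \eqref{eq:defect}. The hypotheses of Lemma~\ref{lem:tight} now hold with $A=C/\varrho$. If $n\le34A+1$, Step 1 gives $\tau\le C\chi A$. Otherwise, let $f$ be a density bounded above and away from zero. If $\Ent f\ge2e^{-n}$, then \eqref{eq:defect} gives $\Ent f\le(4/\varrho)\cD(f)$. If not, then $\Ent f\le e^{-34A}$, and Lemma~\ref{lem:tight} gives $\Ent f\le CA\cD(f)$. In all cases $\tau\le C\chi/\varrho$, which is at most $e^{C\chi^2}$ because $\chi\ge2$.

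\medskip
\noindent\textbf{Step 3: the lower bound.}
We may assume $\mu>1$. Put $r=(\mu-1)/(\mu+1)$ and $l(\bb)=-\bm{1}^T\bZ\bb$. Let $\bv$ attain the first maximum in \eqref{eq:cond}, scaled so that $\|(\bZ\bv)_+\|_1=1$. Then $l(\bv)=\mu-1$ and $\|\bZ\bv\|_1=\mu+1$. Let $\nu$ be uniform on the unit ball centered at $x\bv$. As $x\to\infty$ with the data fixed, $\KL(\nu\|\pi)=x+O(1)$.

Let $\bb'$ be the state that follows $\bb$. By \eqref{eq:normal} and the Cauchy-Schwarz inequality, the mean of $l(\bb')$ given $\bo$ is
\[
\tfrac12\bm{1}^T\bZ(\bZ^T\bO\bZ)^{-1}\bZ^T\bm{1}\ge\frac{l(\bb)^2}{2\sum_i\omega_i\theta_i^2}.
\]
By Jensen's inequality and Lemma~\ref{lem:pg}(b), its mean given $\bb$ is at least $l(\bb)^2/\|\bt\|_1$. Since $U\ge l/(\mu-1)$, it follows that $\int U\,d(\nu K)\ge rx-O(1)$. For $0<s<1$ we have $Ee^{sU}<\infty$, so \eqref{eq:DV} gives $\KL(\nu K\|\pi)\ge srx-O(1)$. Letting $x\to\infty$ and then $s\to1$ yields $1-1/\tau\ge r$, that is, $\tau\ge(1+\mu)/2$.

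\medskip
\noindent\textbf{Step 4: total variation.}
The posterior law of $\bo$ is the $\pi$-mixture of the laws $P_{\bb}$. By convexity and Lemmas~\ref{lem:pg}(d) and~\ref{lem:mom}(c),
\[
\KL(K(\bb_0,\cdot)\|\pi)\le E\KL(P_{\bb_0}\|P_{\bb})\le\tfrac18E\|\bZ(\bb-\bb_0)\|_2^2\le C(\mu n+\|\bX\bb_0\|_2)^2.
\]
Applying \eqref{eq:tau} $m$ times and then Pinsker's inequality proves \eqref{eq:tv}.
\end{proof}

\section{Sharpness and further results}
\label{sec:sharp}

By \eqref{eq:gaptau}, the next theorem shows that neither upper bound in \eqref{eq:main} can be improved beyond the value of $C$.

\begin{theorem}
\label{thm:sharp}
There is a universal $M_0$ such that the following hold for all $M\ge M_0$.
\begin{enumerate}
\item[(a)] For all $n$ and $p$ with $2\le p\le n-2$, there are data with a proper posterior, $\mu\le M$ and $\Gap\le C/(Mn)$.
\item[(b)] There are data with $p=2$, a proper posterior, $\chi\le M$ and $\Gap\le e^{-cM^2}$.
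\end{enumerate}
\end{theorem}

\begin{proof}
Any matrix $\bZ$ arises from some data set, so it suffices to specify the map $\bb\mapsto\bt$. From \eqref{eq:normal}, $\Var(\bu^T\bt\mid\bo)\le\sum_iu_i^2/\omega_i$ for $\bu\in\R^n$. So \eqref{eq:gap} and Lemma~\ref{lem:pg}(b) give
\begin{equation}
\label{eq:test}
\Gap\le\frac{\sum_iu_i^2\,(8+4E|\theta_i|)}{\Var(\bu^T\bt)}.
\end{equation}

(a) Let $N=n-3$ and $\Gamma=2e^{13}$, and suppose $M\ge2\Gamma$. The parameters are $\beta_1$, $\beta_2$ and a vector $\bm{\zeta}$ in a fixed $(p-2)$-dimensional subspace of $\{\bm{\zeta}\in\R^N:\sum_j\zeta_j=0\}$. With $s=\beta_1+\beta_2$, set
\[
\theta_1=\beta_1,\quad\theta_2=\beta_2,\quad\theta_3=-M\beta_1/2,\quad\theta_{3+j}=\zeta_j-\Gamma s/N\quad(1\le j\le N).
\]
Then $\bZ$ has full column rank, and $\bZ^T\bm{e}=\bm{0}$ for $\bm{e}=(\Gamma+M/2,\Gamma,1,\dots,1)^T$. So the posterior is proper and $\mu\le M$.

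The identity $E[\partial U/\partial\beta_2]=0$ gives $N^{-1}\sum_jEF(\theta_{3+j})\le1/\Gamma$. As $F(x)\ge e^{-x_-}/2$, Jensen's inequality yields $\sum_jE(\theta_{3+j})_-\ge13N$. Also $\sum_jE(\theta_{3+j})_+\le EU\le3n\le12N$. Hence $\Gamma Es=-\sum_jE\theta_{3+j}\ge N$.

Given $(s,\bm{\zeta})$ with $s>0$, the density of $\beta_1$ at $x$ is proportional to $F(x)F(s-x)F(Mx/2)$. This function is at most $1$ everywhere and at least $1/8$ on $[0,s]$. The conditional density is thus at most $8/s$, which forces the conditional variance to be at least $(s/8)^2/12$. Therefore $\Var\beta_1\ge Es_+^2/768\ge cn^2$ and $\Var\theta_3\ge cM^2n^2$. Lemma~\ref{lem:mom} gives $E|\theta_3|\le7Mn$. Now apply \eqref{eq:test} to $\theta_3$.

(b) Let $J=\lfloor M^2/100\rfloor\ge32$. Let $\bZ$ have $k$ rows $(1,0)$, $k$ rows $(0,1)$ and $kJ$ rows $-(4/J)(1,1)$. Taking $e_i=4$ on the first $2k$ rows and $e_i=1$ on the others shows that the posterior is proper and $\mu\le4$. Moreover,
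\[
\|\bt_+\|_1\ge\|\bt\|_1/5\ge k\|\bb\|_2/5,\qquad\|\bt\|_2^2\le2k\|\bb\|_2^2,\qquad n\le2kJ,
\]
so $\chi\le10\sqrt J\le M$.

The function $U/k$ does not depend on $k$. Its unique minimizer is $(b,b)$, where $F(b)=4F(-8b/J)$, and this forces $b>J/8$. As $k\to\infty$, the posterior converges weakly to the point mass at $(b,b)$. Let $\partial$ be the derivative in the direction $(1,-1)$. Integration by parts gives
\[
\operatorname{Cov}(\beta_1-\beta_2,\partial U)=2,\qquad E(\partial U)^2=E\,\partial^2U=kE[F'(\beta_1)+F'(\beta_2)].
\]
Hence $\liminf_kk\Var(\beta_1-\beta_2)\ge2/F'(b)\ge2e^{J/8}$. Write $\beta_1-\beta_2=\bu^T\bt$, with $u_i=\pm1/k$ on the first $2k$ rows and $u_i=0$ otherwise. By Lemma~\ref{lem:mom}, the numerator in \eqref{eq:test} is at most $CJ/k$. So $\Gap\le CJe^{-J/8}$ for large $k$.
\end{proof}

\begin{remark}
\label{rem:kls}
Let $\Lambda$ be the largest eigenvalue of the posterior covariance matrix of $\bX\bb$. The recent proof of the Kannan-Lov\'asz-Simonovits conjecture \citep{BKL} gives $C_P\le C\Lambda$. With \eqref{eq:CR} and \eqref{eq:test}, this yields
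\[
\frac{\Lambda}{8+4\max_iE|\bm{x}_i^T\bb|}\le\frac1{\Gap}\le1+C\Lambda
\]
for every proper posterior. No other statement in this paper depends on that result.
\end{remark}

We now turn to the random designs of \citet{CaS}. Let $p\ge3$ and $\bm{x}_i^T=(1,\tilde{\bm{x}}_i^T)$, where the $\tilde{\bm{x}}_i$ are independent centered normal vectors with a common nonsingular covariance matrix. Suppose the responses follow the logistic model, with true log-odds of fixed mean $b_0$ and fixed variance $\gamma_0^2$. Let $G_0$ be standard normal, let $Y=\pm1$ with $P(Y=1\mid G_0)=F(b_0+\gamma_0G_0)$, and put $\bm{a}=(Y,YG_0)^T$. With $G$ an independent standard normal variable, define
\[
\delta^*=\min_{\bm{t}\in\R^2}\mathbb E(\bm{t}^T\bm{a}+G)_+^2.
\]
Suppose $p/n\to\delta\in[0,1)$. \citet[Theorem 1]{CaS} show that if $\delta>\delta^*$, then with probability tending to one the maximum likelihood estimate does not exist. In that case $\bZ\bb\le\bm{0}$ for some $\bb\neq\bm{0}$, and \eqref{eq:post} is improper.

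\begin{corollary}
\label{cor:gauss}
If $\delta<\delta^*$, there is a finite $\tau_0=\tau_0(\delta,b_0,\gamma_0)$ such that, with probability tending to one, the posterior is proper and $\max(\mu,\tau)\le\tau_0$. On this event, the chain started at any $\bb_0$ is within $\epsilon\le1/2$ of $\pi$ in total variation after $O\left(\log\{(n+\|\bX\bb_0\|_2)/\epsilon\}\right)$ iterations.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main} it suffices to prove propriety and bound $\chi$. Neither is affected by an invertible linear change of parameters. So we may take $\bZ=[\bm{A},\bm{G}]$, where the rows of $\bm{A}$ are independent copies of $\bm{a}^T$ and $\bm{G}$ is an independent $n\times(p-2)$ standard normal matrix. With probability tending to one, $\|\bZ\|_{\rm op}\le C\sqrt n$. It is therefore enough to bound $n^{-1}\|(\bZ\bb)_+\|_1$ away from zero on the unit sphere.

Let $\mathcal S=\{(\bm{t},\rho):\rho\ge0,\ \|\bm{t}\|_2^2+\rho^2=1\}$. On this compact set, the function
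\[
\left\{\mathbb E(\bm{t}^T\bm{a}+\rho G)_+^2\right\}^{1/2}-\rho\sqrt\delta
\]
is continuous and positive. Positivity follows from $\delta<\delta^*$ when $\rho>0$, and from $0<F<1$ when $\rho=0$. By Dini's theorem, there are $B,\eta>0$ such that it remains at least $2\eta$ when $(\cdot)_+$ is replaced by $\min\{(\cdot)_+,B\}$.

Fix $(\bm{t},\rho)\in\mathcal S$. Let $\bm{s}$ range over the sphere of radius $\rho$ in $\R^{p-2}$, and $\bm{e}$ over $[0,B]^n$. Gordon's comparison inequality \citep[see][]{TOH}, applied conditionally on $\bm{A}$, states that for all $x$,
\begin{multline*}
P\left(\min_{\bm{s}}\max_{\bm{e}}\ \bm{e}^T(\bm{At}+\bm{Gs})<x\right)\\
\le2P\left(\min_{\bm{s}}\max_{\bm{e}}\left\{\bm{e}^T(\bm{At}+\rho\bm{g})+\|\bm{e}\|_2\,\bm{s}^T\bm{g}'\right\}\le x\right),
\end{multline*}
where $\bm{g}$ and $\bm{g}'$ are independent standard normal vectors. The min-max on the left equals $B\min_{\bm{s}}\|(\bm{At}+\bm{Gs})_+\|_1$. On the right, choose $\bm{e}=\min\{(\bm{At}+\rho\bm{g})_+,B\}$ coordinatewise. The value is then at least $\|\bm{e}\|_2(\|\bm{e}\|_2-\rho\|\bm{g}'\|_2)$. By the law of large numbers, this exceeds $\eta^2n$ with probability tending to one.

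Finally, $n^{-1}\|(\bZ\bb)_+\|_1$ is $C$-Lipschitz when $\|\bZ\|_{\rm op}\le C\sqrt n$. A union bound over a fixed, sufficiently fine finite net of $\mathcal S$ shows that, with probability tending to one, it is at least $\eta^2/(2B)$ on the whole unit sphere.
\end{proof}

The last theorem removes the restriction on the design in \citet{CR}.

\begin{theorem}
\label{thm:trace}
If the posterior density \eqref{eq:post} is proper, then $K$ is a trace-class operator on $L^2(\pi)$.
\end{theorem}

\begin{proof}
The trace of $K=T^*T$ is the squared Hilbert-Schmidt norm of $T$, which equals $\iint\pi(\bb\mid\bo)\pi(\bo\mid\bb)\,d\bo\,d\bb$. Put $\bm{S}=\bZ^T\bO\bZ$ and $\bm{q}=\bm{S}\bb+\bZ^T\bm{1}/2$. By \eqref{eq:normal}, $\pi(\bb\mid\bo)\le(\det\bm{S})^{1/2}\exp(-\bm{q}^T\bm{S}^{-1}\bm{q}/2)$.

Let $0<t<1$, $s=(1+2t-t^2)^{1/2}$ and $r=(\mu-1)/(\mu+1)$. By Lemma~\ref{lem:mom}(a),
\[
\tfrac12\bm{q}^T\bm{S}^{-1}\bm{q}\ge t\bb^T\bm{q}-\tfrac12t^2\bb^T\bm{S}\bb\ge\tfrac12(s^2-1)\sum_i\omega_i\theta_i^2-\tfrac12rt\|\bt\|_1.
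\]
Using \eqref{eq:pg} and Lemma~\ref{lem:pg}(a), we obtain
\[
\pi(\bb\mid\bo)\,\pi(\bo\mid\bb)\le2^ne^{-(s-1-rt)\|\bt\|_1/2}\,(\det\bm{S})^{1/2}\,\pi(\bo\mid s\bb).
\]
By the Cauchy-Binet formula, $\det\bm{S}$ is a multilinear polynomial in $\bo$ with nonnegative coefficients. Its mean under $P_{s\bb}$ is therefore at most $\det(\bZ^T\bZ/4)$. So the trace is at most
\[
2^n\det(\bZ^T\bZ/4)^{1/2}\int_{\R^p}e^{-(s-1-rt)\|\bZ\bb\|_1/2}\,d\bb.
\]
This is finite for small $t$, since $s-1-rt=(1-r)t+O(t^2)$ and $r<1$.
\end{proof}

\section{Summary}
\label{sec:summary}

Under a flat prior, posterior propriety alone makes PS\&W's sampler trace-class and makes it contract relative entropy at an explicit rate. The worst-case contraction time has order $\mu n$ in terms of the first condition number, and is $\exp\{\Theta(\chi^2)\}$ in terms of the second. The same orders hold for the inverse spectral gap. With Gaussian covariates and any limit of $p/n$ below the phase transition, $O(\log n)$ iterations from $\bb_0=\bm{0}$ suffice.

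We have not tried to make the universal constants small. Also, the sharpness in Theorem~\ref{thm:sharp} is a worst-case statement. For an individual data set, Remark~\ref{rem:kls} determines the gap up to constants when the posterior means of the absolute log-odds are bounded. A two-sided estimate of $\tau$ or of the gap for every data set remains open.

\section*{Appendix}
\setcounter{subsection}{0}
\renewcommand{\thesubsection}{A.\arabic{subsection}}

\subsection{Posterior propriety and moments}
\label{app:prop}

\begin{proposition}[\citealp{CS}]
\label{prop:cs}
The density \eqref{eq:post} is proper if and only if $\bZ$ has rank $p$ and $\bZ^T\bm{e}=\bm{0}$ for some $\bm{e}\in(0,\infty)^n$.
\end{proposition}

\begin{lemma}
\label{lem:mom}
Suppose \eqref{eq:post} is proper, and let $\bm{e}$ be as in Proposition~\ref{prop:cs}.
\begin{enumerate}
\item[(a)] We have $\mu\le\max_ie_i/\min_ie_i$. For all $\bb$,
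\[
\|\bt\|_1\le(1+\mu)U,\qquad\sqrt n\|\bt\|_2\le\chi U,\qquad-\bm{1}^T\bt\le\frac{\mu-1}{\mu+1}\|\bt\|_1\le(\mu-1)U.
\]
\item[(b)] $EU\le\min U+2p\le3n$ and $E[e^{U/4};\,U>10n]\le e^{-n}$.
\item[(c)] $1+E\|\bt\|_1\le7\mu n$ and $E\|\bt\|_1^2\le C\mu^2n^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from $\bm{e}^T\bt_+=\bm{e}^T\bt_-$, the definitions \eqref{eq:cond}, and $\|\bt_+\|_1\le U$.

For (b), let $\hat{\bb}$ minimize $U$. Convexity gives $U(\bb)/2\ge U((\bb+\hat{\bb})/2)-U(\hat{\bb})/2$. Integrating, and using $U(\hat{\bb})\le n\log2$ and $p\le n$, we get
\[
Ee^{U/2}=\frac{\int e^{-U/2}\,d\bb}{\int e^{-U}\,d\bb}\le2^pe^{U(\hat{\bb})/2}\le2^{3n/2}.
\]
Jensen's inequality gives the bound on $EU$, and $E[e^{U/4};U>10n]\le e^{-5n/2}2^{3n/2}\le e^{-n}$. Part (c) follows from (a) and (b).
\end{proof}

\subsection{Properties of the P\'olya-Gamma distribution}
\label{app:pg}

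Bounds of the type in part (b) below also appear in \citet{WR}.

\begin{lemma}
\label{lem:pg}
Let $s,s'\in\R$, $\omega\sim\PG(1,|s|)$ and $\xi=-s\{\omega-w(s)\}$.
\begin{enumerate}
\item[(a)] $Ee^{-(s'^2-s^2)\omega/2}=e^{\psi(s)-\psi(s')}\le2e^{(|s|-|s'|)/2}$.
\item[(b)] $w(s)\le\min\{1/4,\,1/(2|s|)\}\le1/(1+|s|)$ and $E\omega^{-1}\le8+4|s|$.
\item[(c)] $\Var\xi\le1/2$, and $\log Ee^{u\xi}\le2u^2/(1+|s|)$ for $|u|\le(1+|s|)/8$.
\item[(d)] $\KL\left(\PG(1,|s|)\,\|\,\PG(1,|s'|)\right)=\frac12w(s)(s'-s)^2-\{\psi(s')-\psi(s)-\psi'(s)(s'-s)\}$, which is at most $(s'-s)^2/8$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (d) follow directly from \eqref{eq:pg}, the identity $sw(s)=\psi'(s)$, convexity of $\psi$, and $|s|/2-\log2\le\psi(s)\le|s|/2$. The bounds on $w$ follow from $\tanh x\le\min(x,1)$ for $x\ge0$. By (a),
\[
E\omega^{-1}=\int_{|s|}^\infty xEe^{-(x^2-s^2)\omega/2}\,dx\le\int_{|s|}^\infty2xe^{(|s|-x)/2}\,dx=8+4|s|.
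\]

For (c) we use PS\&W's representation $\omega=\sum_{k\ge1}G_k/r_k$, where the $G_k$ are independent standard exponential variables and $r_k=\{\pi^2(2k-1)^2+s^2\}/2$. Since $s^2\le2r_k$,
\[
\Var\xi=s^2\sum_kr_k^{-2}\le2\sum_kr_k^{-1}=2w(s).
\]
For $|u|\le(1+|s|)/8$, the numbers $x_k=us/r_k$ satisfy $|x_k|\le1/2$. Hence
\[
\log Ee^{u\xi}=\sum_k\{x_k-\log(1+x_k)\}\le\sum_kx_k^2\le2u^2w(s),
\]
and (b) completes the proof.
\end{proof}

\subsection{An isoperimetric result}
\label{app:iso}

The next lemma is a weighted counterpart of the isoperimetric inequalities of \citet{Bobkov} for log-concave measures. Its proof rests on the following observation. The sampler takes short steps where some $\theta_i$ is near zero, but there the factor $e^{-\psi(\theta_i)}$ makes the posterior decay quickly on one side. We use two known results.

\emph{Borell's lemma} \citep{Borell}. If a log-concave law gives mass at least $3/4$ to a symmetric convex set $\mathcal K$, then for $t\ge1$ the complement of $t\mathcal K$ has mass at most $3^{-(t+1)/2}$.

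\emph{The localization lemma} \citep{LS}. Let $g_1,g_2$ be lower semicontinuous integrable functions on $\R^p$ with positive integrals. Then there are a segment, possibly a single point, and a nonnegative affine function $\ell$ on it, such that $g_1\ell^{p-1}$ and $g_2\ell^{p-1}$ both have positive averages over the segment.

\begin{lemma}
\label{lem:iso}
Suppose \eqref{eq:post} is proper. Let $h:\R^p\to\R$ be continuously differentiable, and let $s_1<s_2$ satisfy $\pi(h<s_1)\ge1/2$ and $a=\pi(h>s_2)>0$. Put $L=\log(e/a)$. In the notation \eqref{eq:V},
\[
\int_{\{s_1<h<s_2\}}|\nabla h|_L\,d\pi\ge c_0(s_2-s_1)La
\]
for a universal constant $c_0\in(0,1]$.
\end{lemma}

\begin{proof}
We first reduce to one dimension. Define two open sets and a compact set by
\begin{gather*}
A=\{h>s_2,\ \|\bt\|_1<16LD\},\qquad B=\{h<s_1,\ \|\bt\|_1<4D\},\\
S=\{s_1\le h\le s_2,\ \|\bt\|_1\le16LD\}.
\end{gather*}
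Markov's inequality gives $\pi(\|\bt\|_1<4D)\ge3/4$, so $\pi(B)\ge1/4$. Borell's lemma gives $\pi(A)\ge a-3^{-2L}\ge3a/4$. Choose a continuous function $\varphi$ with $0\le\varphi\le1_A$ and $E\varphi\ge a/2$.

Suppose the conclusion fails. The function $|\nabla h|_L$ is continuous, and it vanishes almost everywhere on each level set of $h$. So
\[
g_1=\left\{2c_0(s_2-s_1)L\varphi-|\nabla h|_L1_S\right\}\pi,\qquad g_2=(5a1_B-\varphi)\,\pi
\]
satisfy the hypotheses of the localization lemma. The resulting segment meets both $A$ and $B$, so it is not a point. Discard its part outside $\{\|\bt\|_1\le16LD\}$, where $g_1=g_2=0$.

Parametrize the rest as $\bb(t)$, for $t$ in a compact interval $J$, with constant velocity $\bv$ such that $\bm{b}=\bZ\bv$ has $\|\bm{b}\|_1=1$. Regard all functions and sets as defined on $J$. Let $\lambda$ denote both the density $\ell^{p-1}\pi$ on $J$ and the corresponding measure, and put $\alpha=\int\varphi\,d\lambda$. Then
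\begin{equation}
\label{eq:needle}
0<\alpha<5a\lambda(B),\qquad\int_S|\nabla h|_L\,d\lambda<2c_0(s_2-s_1)L\alpha.
\end{equation}
The density $\lambda$ is log-concave and positive in the interior of $J$. So is $\lambda e^{\psi(\theta_i)}$, for each $i$.

For an interior point $t$, let $m(t)$ be the smaller of the $\lambda$-masses on the two sides of $t$, and put
\[
\delta=\delta(t)=\min\{m(t),\alpha\}/\lambda(t).
\]
We bound $\delta$ in two ways. The first bound is
\begin{equation}
\label{eq:kink}
|b_i|\,\delta\le11(1+|\theta_i(t)|)\qquad\text{for all }i.
\end{equation}
To prove it, assume $b_i\ne0$ and view $\lambda$ as a function $q(x)$ of $x=\theta_i$. Let $x_0=\theta_i(t)$. Since $\psi$ is even, we may assume $x_0\ge0$. Bound the concave function $\log q+\psi$ by its tangent at $x_0$, and write the slope as $1/2-\eta$. By Lemma~\ref{lem:pg}(a),
\[
q(x)\le2q(x_0)\exp\{-\eta(x-x_0)-x_-\}.
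\]
If $\eta\ge1/(2+x_0)$, the integral of $q$ over $x>x_0$ is at most $2(2+x_0)q(x_0)$. Otherwise, for $x<x_0$ the exponent is at most $1-x_-/2$, and the integral over $x<x_0$ is at most $2e(2+x_0)q(x_0)$. One of these two integrals is thus at most $11(1+x_0)\lambda(t)$, and each is at least $|b_i|m(t)$. This proves \eqref{eq:kink}.

For the second bound, let $t_0$ maximize $\lambda$ on $\{t\in J:\|\bt(t)\|_1\le4D\}$. This interval contains $B$ and has length at most $8D$, so \eqref{eq:needle} gives $\alpha\le110De^{-L}\lambda(t_0)$. If $\lambda(t)\ge e^{-L/2}\lambda(t_0)$, then $L\delta\le110DLe^{-L/2}\le110D$. If not, log-concavity shows that on the side of $t$ away from $t_0$, $\lambda$ decays at exponential rate at least $L/(2|t-t_0|)$. Then $L\delta\le2|t-t_0|$. In either case,
\begin{equation}
\label{eq:hazard}
L\delta\le110\,(D+|t-t_0|).
\end{equation}

Put $u_i=L\delta|b_i|$ and $d_i=|\theta_i(t_0)|+D|b_i|$, so that $\sum_id_i\le5D$. Write $\theta_i$ for $\theta_i(t)$. Since $|t-t_0||b_i|\le|\theta_i|+|\theta_i(t_0)|$, the bounds \eqref{eq:kink} and \eqref{eq:hazard} give
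\[
u_i\le11L(1+|\theta_i|),\qquad u_i\le110(|\theta_i|+d_i)\le550D(1+|\theta_i|).
\]
Considering the cases $d_i\le|\theta_i|$ and $d_i>|\theta_i|$ separately, we obtain
\[
\sum_i\frac{u_i^2}{1+|\theta_i|}\le C\sum_i(|\theta_i|+Ld_i)\le CLD.
\]
So $\pm L\delta\bv/C_1\in\mathcal V_L(\bb(t))$ for a universal $C_1\ge1$. By the one-dimensional area formula,
\begin{equation}
\label{eq:area}
\int_S|\nabla h|_L\,d\lambda\ge\frac L{C_1}\int_S|h'(t)|\min\{m(t),\alpha\}\,dt=\frac L{C_1}\int_{s_1}^{s_2}\sum_{t:\,h(t)=s}\min\{m(t),\alpha\}\,ds.
\end{equation}

For almost every $s\in(s_1,s_2)$, the set $\{h=s\}$ is a finite subset of the interior of $J$. For each of its points, delete from $J$ that point together with its lighter side. What remains is an interval, possibly empty, on which $h\ne s$. It therefore misses $A$ or misses $B$. Hence
\[
\sum_{t:\,h(t)=s}m(t)\ge\min\{\lambda(A),\lambda(B)\}\ge\alpha/3,
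\]
by \eqref{eq:needle} and $a\le1/2$. The right side of \eqref{eq:area} is thus at least $(s_2-s_1)L\alpha/(3C_1)$. With $c_0=1/(6C_1)$, this contradicts \eqref{eq:needle}.
\end{proof}

\subsection{An entropy result}
\label{app:tight}

The last lemma plays the role that the lemma of \citet{Rothaus} plays for logarithmic Sobolev inequalities. Recall that $\cD(f)=\Ent f-\Ent Tf$.

\begin{lemma}
\label{lem:tight}
Let $A\ge1$. Suppose that $\Gap\ge1/A$ and that $\Ent f\le A\cD(f)+Ef$ for every bounded $f\ge0$. If $f$ is bounded above and away from zero, $Ef=1$ and $\Ent f\le e^{-34A}$, then $\Ent f\le CA\cD(f)$.
\end{lemma}

\begin{proof}
We may assume $H=\Ent f>0$. Put $L=\log(1/H)\ge34A$, $g=Tf$, $x=\log f$ and $y=\log g$. Since $\cD(f)=E[g\Phi(f/g)]$, \eqref{eq:Phi} gives
\begin{equation}
\label{eq:Dlower}
E(\sqrt f-\sqrt g)^2\le\cD(f),\qquad E[f(x-y);\,x-y\ge1]\le3\cD(f).
\end{equation}
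By \eqref{eq:gap} and the first of these inequalities,
\[
E(\sqrt f-1)^2\le2\Var\sqrt f\le2AE\Var(\sqrt f\mid\bo)\le2A\cD(f).
\]
Splitting $H=E\Phi(f)$ at $x=2$ and using \eqref{eq:Phi}, we get
\begin{equation}
\label{eq:split}
H\le I+CA\cD(f),\qquad\text{where }I=E[fx;\,x\ge2]\le3H.
\end{equation}

To bound $I$, define
\[
\tilde f=H^{-1}f\min(x,L)\,1_{\{x\ge2\}},\qquad\tilde g=1+H^{-1}gy\,1_{\{y\ge1\}}.
\]
Then $E\tilde f\le3$, and $E\tilde g\le4$ because $\Ent g\le H$. The inequality $s\log s\ge s\log\tilde g-\tilde g$, with $s=T\tilde f$, gives $\cD(\tilde f)\le E[\tilde f\log(\tilde f/\tilde g)]+4$. So the hypothesis, applied to $\tilde f$, yields
\begin{equation}
\label{eq:tilde}
E[\tilde f\log\tilde f]\le11A+AE[\tilde f\log(\tilde f/\tilde g)].
\end{equation}

On $\{x\ge2\}$ we have $L+x\le\log\tilde f\le L+2x$. As $\min(x,L)(L+x)\ge Lx$, the left side of \eqref{eq:tilde} is at least $LI/H$.

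For the right side, suppose again that $x\ge2$. If $y\ge x/2$, then $\log(\tilde f/\tilde g)\le x-y+\log2$. If $y<x/2$, then $x-y\ge1$ and $\min(x,L)\log(\tilde f/\tilde g)\le3Lx\le6L(x-y)$. In both cases,
\[
\min(x,L)\log(\tilde f/\tilde g)\le2x+6L(x-y)\,1_{\{x-y\ge1\}}.
\]
By \eqref{eq:Dlower}, it follows that $E[\tilde f\log(\tilde f/\tilde g)]\le6+18L\cD(f)/H$. Now \eqref{eq:tilde} gives
\[
I\le17AH/L+18A\cD(f)\le H/2+18A\cD(f).
\]
Substituting this into \eqref{eq:split} proves the lemma.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Ascolani et al.(2024)]{ALZ}
Ascolani, F., Lavenant, H. and Zanella, G. (2024). Entropy contraction of the Gibbs sampler under log-concavity. arXiv:2410.00858.

\bibitem[Ascolani and Zanella(2026)]{AZ}
Ascolani, F. and Zanella, G. (2026). Mixing times of data-augmentation Gibbs samplers for high-dimensional probit regression. \emph{J. Mach. Learn. Res.}, 27. arXiv:2505.14343.

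\bibitem[Bakry et al.(1995)]{BCLS}
Bakry, D., Coulhon, T., Ledoux, M. and Saloff-Coste, L. (1995). Sobolev inequalities in disguise. \emph{Indiana Univ. Math. J.}, 44.

\bibitem[Bizeul et al.(2026)]{BKL}
Bizeul, P., Klartag, B. and Lehec, J. (2026). Presenting a proof of the Kannan-Lov\'asz-Simonovits conjecture. arXiv:2610.05474.

\bibitem[Bobkov(1999)]{Bobkov}
Bobkov, S. G. (1999). Isoperimetric and analytic inequalities for log-concave probability measures. \emph{Ann. Probab.}, 27.

\bibitem[Borell(1974)]{Borell}
Borell, C. (1974). Convex measures on locally convex spaces. \emph{Ark. Mat.}, 12.

\bibitem[Brascamp and Lieb(1976)]{BL}
Brascamp, H. J. and Lieb, E. H. (1976). On extensions of the Brunn-Minkowski and Pr\'ekopa-Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. \emph{J. Funct. Anal.}, 22.

\bibitem[Brown and Khare(2026)]{BK}
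Brown, A. and Khare, K. (2026). Hyper-V uniform ergodicity of Markov chains. arXiv:2608.12738.

\bibitem[Cand\`es and Sur(2020)]{CaS}
Cand\`es, E. J. and Sur, P. (2020). The phase transition for the existence of the maximum likelihood estimate in high-dimensional logistic regression. \emph{Ann. Statist.}, 48. Theorem numbering as in arXiv:1804.09753.

\bibitem[Chakraborty and Khare(2019)]{CK}
Chakraborty, S. and Khare, K. (2019). Consistent estimation of the spectrum of trace class data augmentation algorithms. \emph{Bernoulli}, 25.

\bibitem[Chen and Shao(2001)]{CS}
Chen, M.-H. and Shao, Q.-M. (2001). Propriety of posterior distribution for dichotomous quantal response models. \emph{Proc. Amer. Math. Soc.}, 129.

\bibitem[Choi and Hobert(2013)]{CH}
Choi, H. M. and Hobert, J. P. (2013). The Polya-Gamma Gibbs sampler for Bayesian logistic regression is uniformly ergodic. \emph{Electron. J. Stat.}, 7.

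\bibitem[Choi and Rom\'an(2017)]{CR}
Choi, H. M. and Rom\'an, J. C. (2017). Analysis of Polya-Gamma Gibbs sampler for Bayesian logistic analysis of variance. \emph{Electron. J. Stat.}, 11.

\bibitem[Davis and Hobert(2021)]{DH}
Davis, B. and Hobert, J. P. (2021). Approximating the spectral gap of the P\'olya-Gamma Gibbs sampler. arXiv:2104.13419.

\bibitem[Dexter et al.(2024)]{DDK}
Dexter, G., Drineas, P. and Khanna, R. (2024). The space complexity of approximating logistic loss. arXiv:2412.02639.

\bibitem[Johndrow et al.(2019)]{JSPD}
Johndrow, J. E., Smith, A., Pillai, N. and Dunson, D. B. (2019). MCMC for imbalanced categorical data. \emph{J. Amer. Statist. Assoc.}, 114.

\bibitem[Klartag and Ordentlich(2024)]{KO}
Klartag, B. and Ordentlich, O. (2024). The strong data processing inequality under the heat flow. arXiv:2406.03427.

\bibitem[Lee and Zhang(2024)]{LZ}
Lee, H. and Zhang, K. (2024). Fast mixing of data augmentation algorithms: Bayesian probit, logit, and lasso regression. arXiv:2412.07999.

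\bibitem[Liu et al.(1994)]{LWK}
Liu, J. S., Wong, W. H. and Kong, A. (1994). Covariance structure of the Gibbs sampler with applications to the comparisons of estimators and augmentation schemes. \emph{Biometrika}, 81.

\bibitem[Lov\'asz and Simonovits(1993)]{LS}
Lov\'asz, L. and Simonovits, M. (1993). Random walks in a convex body and an improved volume algorithm. \emph{Random Structures Algorithms}, 4.

\bibitem[McCann(1997)]{McCann}
McCann, R. J. (1997). A convexity principle for interacting gases. \emph{Adv. Math.}, 128.

\bibitem[Milman(2009)]{Milman}
Milman, E. (2009). On the role of convexity in isoperimetry, spectral gap and concentration. \emph{Invent. Math.}, 177.

\bibitem[Munteanu et al.(2018)]{MSSW}
Munteanu, A., Schwiegelshohn, C., Sohler, C. and Woodruff, D. P. (2018). On coresets for logistic regression. arXiv:1805.08571.

\bibitem[Polson et al.(2013)]{PSW}
Polson, N. G., Scott, J. G. and Windle, J. (2013). Bayesian inference for logistic models using P\'olya-Gamma latent variables. \emph{J. Amer. Statist. Assoc.}, 108.

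\bibitem[Rothaus(1985)]{Rothaus}
Rothaus, O. S. (1985). Analytic inequalities, isoperimetric inequalities and logarithmic Sobolev inequalities. \emph{J. Funct. Anal.}, 64.

\bibitem[Thrampoulidis et al.(2015)]{TOH}
Thrampoulidis, C., Oymak, S. and Hassibi, B. (2015). Regularized linear regression: a precise analysis of the estimation error. \emph{Proceedings of the 28th Conference on Learning Theory}.

\bibitem[Wang and Roy(2018)]{WR}
Wang, X. and Roy, V. (2018). Geometric ergodicity of P\'olya-Gamma Gibbs sampler for Bayesian logistic regression with a flat prior. arXiv:1802.06248.

\end{thebibliography}
\end{document}
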